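\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Od}{\mathbb{O}_d}
\newcommand{\eps}{\varepsilon}

\title[Uniqueness of monotone solutions]{Uniqueness of monotone solutions of
finite state master equations: a proof by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bertucci's uniqueness theorem for continuous monotone
solutions of mean field games master equations in finite state space. Stegall's
variational principle is no longer needed: it is enough to subtract
$\eps|x-y|^2$ from the usual doubled function and to take any point of minimum.
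The method also covers stability, the time dependent equation, optimal stopping
and impulse control. In the last case it removes the assumption that the jumps
form no cycle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The main theorem of Bertucci \cite[Theorem 2.1]{B1} states that the stationary
master equation of a monotone mean field game (MFG) with finitely many states
has at most one continuous monotone solution. We prove it here with the same
definition and under the same hypotheses. The only result of analysis we use is
that a continuous function on a compact set has a minimum.

\subsection*{General introduction}
The theory of MFG was founded by Lasry and Lions \cite{LL,Lions}. The value of
such a game solves the master equation, whose classical solutions are studied in
\cite{CDLL}. In the monotone regime, Lions compares two smooth solutions $U$ and
$V$ by applying the maximum principle to
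\[
W(x,y)=\langle U(x)-V(y),x-y\rangle .
\]
Bertucci \cite{B1} turned this computation into a definition which makes sense
for continuous functions. The notion was then carried to continuous state spaces
in \cite{B2,CS}, applied to discretizations in \cite{BC}, and adapted to
displacement monotonicity in \cite{Me}. Recent accounts are \cite{B3,LLMW}.

\subsection*{The role of strict minima}
The definition of \cite{B1} gives information only at \emph{strict} minima, and
a minimum of $W$ need not be strict. This is the difficulty of the theorem. It
is overcome in \cite{B1} by Stegall's principle \cite{St}, according to which
some small linear perturbation of $W$ has a strict minimum. That principle is in
turn derived from the theory of cyclically monotone operators and from a
differentiability theorem for convex functions. It reappears in the later
uniqueness proofs of \cite{B2,BC,CS,Me}, and perturbed optimization is still a
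prerequisite in the book \cite{B3}. One may instead impose the inequality at all
minima, as in \cite{Me}. This is a priori a stronger requirement, so uniqueness
for it does not by itself give the theorem of \cite{B1}.

We minimize $W(x,y)-\eps|x-y|^2$. The added term has the sign opposite to the
one used for viscosity solutions. In each variable it is strictly concave, so it
lies strictly below its tangent. Replacing it by its tangent at a point of
minimum therefore makes that minimum strict, and the tangent is absorbed in the
test function.

This device is an analytic form of the classical fact that a farthest point of a
compact set is exposed; see Straszewicz \cite{Str} and Lau \cite{Lau}. We do not
know of an earlier use of it for master equations. The function $W$ and the
addition of the two inequalities come from \cite{Lions,B1}, the passage from
$W\ge0$ to $U=V$ is Minty's argument \cite{Mi}, and the doubling of time goes
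back to Crandall and Lions \cite{CL}.

\subsection*{Structure of the paper}
Section 1 contains the setting and two elementary lemmas. The main theorem is
proved in Section 2.1. The rest of the paper is not needed for it, and shows
that the method also gives stability and the uniqueness Theorems 2.2, 3.2 and
4.1 of \cite{B1}, the last one under a weaker hypothesis. We do not discuss the
existence results of \cite{B1}, nor its time dependent stopping problem and its
entry and exit model. Statements of \cite{B1} are numbered as in the arXiv
version of July 2020.

\subsection*{Notations}
\begin{itemize}
\item $\Od=[0,\infty)^d$ and $B_R=\{x\in\Od : x_1+\dots+x_d\le R\}$.
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean product and
norm, and $(e_i)$ is the canonical basis of $\R^d$.
\item A map $A$ is monotone if $\langle A(z)-A(z'),z-z'\rangle\ge0$ for all
$z,z'$ in its domain.
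\item A strict minimum of a function on $B_R$ is a point at which it is smaller
than at every other point of $B_R$.
\item $C$ is a constant which may change from line to line and may depend on
the data, the solutions and $R$, but not on $\eps\in(0,1]$.
\end{itemize}

\section{Preliminary results}
Let $F,G:\Od\times\R^d\to\R^d$, $r>0$, $\lambda\ge0$, and let $T$ be a linear
map of $\R^d$, with adjoint $T^*$. We consider the stationary master equation
\begin{equation}\label{sme}
rU+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-T^*U(Tx)\big)=G(x,U)\quad\text{in }\Od,
\end{equation}
and its time dependent version on $(0,\infty)\times\Od$,
\begin{equation}\label{me}
\partial_tU+(F(x,U)\cdot\nabla_x)U+\lambda\big(U-T^*U(t,Tx)\big)=G(x,U),
\qquad U(0,\cdot)=U_0 .
\end{equation}
The hypotheses are those of \cite{B1}.

\begin{hyp}\label{stab}
We have $T(\Od)\subset\Od$, and $F^i(x,p)\le0$ whenever $x_i=0$.
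\end{hyp}

\begin{hyp}\label{grow}
For some $R>0$, we have $T(B_R)\subset B_R$, and $\sum_iF^i(x,p)\ge0$ whenever
$\sum_ix_i\ge R$.
\end{hyp}

\begin{hyp}\label{mon}
The map $U_0$ is monotone, and so is $(G,F)$: for all $x,y\in\Od$ and
$p,q\in\R^d$,
\[
\langle G(x,p)-G(y,q),x-y\rangle+\langle F(x,p)-F(y,q),p-q\rangle\ge0 .
\]
\end{hyp}

Since $T$ is linear, Hypothesis \ref{grow} gives $T(B_R)\subset B_R$ for every
$R>0$. The sign conditions on $F$ serve to make classical solutions monotone
solutions, and we shall not use them.

\begin{Lemma}\label{minty}
Let $U,V:\Od\to\R^d$ be continuous, with $\langle U(x)-V(y),x-y\rangle\ge0$ for
all $x,y\in\Od$. Then $U=V$, and this map is monotone.
\end{Lemma}

\begin{proof}
For $h>0$, the pairs $(x+he_i,x)$ and $(x,x+he_i)$ give $U^i(x+he_i)\ge V^i(x)$
and $V^i(x+he_i)\ge U^i(x)$. Letting $h\to0$ yields $U=V$. The assumption then
says that $U$ is monotone.
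\end{proof}

The next lemma is obvious when $F$ and $G$ are continuous. We include it only
because Hypotheses \ref{stab}--\ref{mon} ask for no regularity. It is a variant
of the local boundedness of monotone operators \cite{Ro}.

\begin{Lemma}\label{bound}
Under Hypothesis \ref{mon}, the quantity
$\langle G(x,p),x-y\rangle+\langle F(x,p),p-q\rangle$ is bounded from below when
$(x,p)$ and $(y,q)$ range over a bounded subset of $\Od\times\R^d$. In
particular, $F$ is bounded on bounded sets.
\end{Lemma}

\begin{proof}
We may take for this subset a polytope $B_R\times[-R,R]^d$. The quantity is
affine in $(y,q)$, so it suffices to consider the finitely many vertices
$(y,q)$. For each of them, it is at least
$\langle G(y,q),x-y\rangle+\langle F(y,q),p-q\rangle$, which is bounded in
$(x,p)$. For the last claim, take $y=x$ and $q=p\pm e_i$.
\end{proof}

\section{Monotone solutions of the master equation}

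\subsection{The stationary case}
We recall Definition 2.1 of \cite{B1}.

\begin{Def}\label{defs}
A continuous map $U:\Od\to\R^d$ is a monotone solution of \eqref{sme} if the
following holds for all sufficiently large $R$. Whenever $y\in\Od$, $p\in\R^d$
and $x_0$ is a strict minimum on $B_R$ of $x\mapsto\langle U(x)-p,x-y\rangle$,
\begin{multline}\label{test}
r\langle U(x_0),x_0-y\rangle+\lambda\langle U(x_0)-T^*U(Tx_0),x_0-y\rangle\\
\ge\langle G(x_0,U(x_0)),x_0-y\rangle+\langle F(x_0,U(x_0)),U(x_0)-p\rangle .
\end{multline}
\end{Def}

As in the proof given in \cite{B1}, the threshold on $R$ does not depend on
$(y,p)$.

\begin{Theorem}\label{main}
Assume Hypotheses \ref{stab}--\ref{mon}. Any two monotone solutions of
\eqref{sme} coincide, and every monotone solution is a monotone map.
\end{Theorem}

\begin{proof}
Let $U,V$ be monotone solutions, possibly equal, and let $R$ be large enough for
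both. Set $W(x,y)=\langle U(x)-V(y),x-y\rangle$ and $m=\min_{B_R\times B_R}W$.
By Lemma \ref{minty}, and since $R$ is arbitrarily large, it suffices to show
that $m\ge0$.

Let $(x_0,y_0)$ be any point of minimum on $B_R\times B_R$ of
\[
Z(x,y)=W(x,y)-\eps|x-y|^2,
\]
and put $a=2\eps(x_0-y_0)$. Completing the square gives
\begin{equation}\label{square}
\begin{aligned}
\langle U(x)-V(y_0)-a,\,x-y_0\rangle&=Z(x,y_0)+\eps|x-x_0|^2-\eps|x_0-y_0|^2,\\
\langle V(y)-U(x_0)+a,\,y-x_0\rangle&=Z(x_0,y)+\eps|y-y_0|^2-\eps|x_0-y_0|^2.
\end{aligned}
\end{equation}
These two functions thus have strict minima on $B_R$, at $x_0$ and at $y_0$. We
add the two corresponding inequalities \eqref{test}. With $(G_1,F_1)$ and
$(G_2,F_2)$ the values of $(G,F)$ at $(x_0,U(x_0))$ and $(y_0,V(y_0))$, we get
\begin{equation}\label{sum}
\begin{aligned}
(r+\lambda)&W(x_0,y_0)-\lambda W(Tx_0,Ty_0)\\
&\ge\langle G_1-G_2,x_0-y_0\rangle+\langle F_1-F_2,U(x_0)-V(y_0)-a\rangle\\
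&\ge-\langle F_1-F_2,a\rangle\ \ge\ -C\eps,
\end{aligned}
\end{equation}
by Hypothesis \ref{mon} and the local boundedness of $F$. Now
$W(x_0,y_0)\le m+C\eps$ because $|W-Z|\le C\eps$, and $W(Tx_0,Ty_0)\ge m$
because $T(B_R)\subset B_R$. Hence $rm\ge-C\eps$, and $\eps\to0$ gives $m\ge0$.
\end{proof}

The same identity gives the stability property \cite[Proposition 2.2]{B1}.

\begin{Prop}
Assume $T(\Od)\subset\Od$. Let $U_n$ be monotone solutions of \eqref{sme} with
coefficients $(F_n,G_n)$ and a common threshold on $R$. If $(U_n,F_n,G_n)$
converges locally uniformly to a continuous $(U,F,G)$, then $U$ is a monotone
solution with coefficients $(F,G)$.
\end{Prop}

\begin{proof}
Let $x_0$ be a strict minimum of $\langle U(x)-p,x-y\rangle$ on $B_R$, and let
$x_n$ minimize $\langle U_n(x)-p,x-y\rangle-\frac1n|x-y|^2$ on $B_R$. By uniform
convergence and strictness, $x_n\to x_0$. As in \eqref{square}, $x_n$ is a strict
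minimum of $\langle U_n(x)-p_n,x-y\rangle$, where $p_n=p+\frac2n(x_n-y)\to p$. We
write \eqref{test} for $U_n$ at $x_n$ and pass to the limit.
\end{proof}

\subsection{The time dependent case}
The following is Definition 2.2 of \cite{B1}.

\begin{Def}\label{deft}
A map $U:[0,\infty)\times\Od\to\R^d$ with $U(0,\cdot)=U_0$ is a monotone solution
of \eqref{me} if the following holds for all sufficiently large $R$. Let
$t_0>0$, $y\in\Od$, $p\in\R^d$, and let $x_0$ be a strict minimum on $B_R$ of
$x\mapsto\langle U(t_0,x)-p,x-y\rangle$. Let $\phi$ be a smooth function such
that $\langle U(t,x_0),x_0-y\rangle-\phi(t)$ vanishes at $t_0$ and is positive
for $t<t_0$ close to $t_0$. Then \eqref{test} holds for $U(t_0,\cdot)$, with
$\phi'(t_0)$ in place of the term containing $r$.
\end{Def}

Hypothesis \ref{grow} is not assumed below, so $T$ may send $B_R$ outside itself.
We handle this by comparing two radii.

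\begin{Theorem}\label{time}
Assume Hypotheses \ref{stab} and \ref{mon}. Any two uniformly continuous monotone
solutions of \eqref{me} coincide, and they are monotone in $x$.
\end{Theorem}

\begin{proof}
Let $U,V$ be such solutions and $W(t,s,x,y)=\langle U(t,x)-V(s,y),x-y\rangle$.
Choose $\theta\ge1$ such that $T(B_R)\subset B_{\theta R}$ for all $R$, and
$\tau>0$ such that $\lambda\tau\theta^2<1$. Set
\[
M(R)=\max\{-W(t,t,x,y) : t\in[0,\tau],\ x,y\in B_R\}\ \ge0 .
\]
We claim that, for all large $R$,
\begin{equation}\label{radii}
M(R)\le\lambda\tau M(\theta R).
\end{equation}
This implies the theorem. Indeed, uniformly continuous maps on a convex set grow
at most linearly, so $M(R)\le AR^2$ for some $A$ and all $R\ge1$. Iterating
\eqref{radii} gives $M(R)\le(\lambda\tau\theta^2)^nAR^2$ for all $n$, hence
$M(R)=0$. By Lemma \ref{minty}, $U(t,\cdot)=V(t,\cdot)$ is monotone for
$t\le\tau$, and we start again from the times $\tau,2\tau,\dots$

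Suppose that \eqref{radii} fails, and pick $\kappa$ with
$\lambda M(\theta R)<\kappa<M(R)/\tau$. Let $(t_0,s_0,x_0,y_0)$ minimize
\[
W(t,s,x,y)-\eps|x-y|^2+\kappa t+\eps^{-1}(t-s)^2
\]
on $[0,\tau]^2\times B_R\times B_R$. The minimum is at most $-c$, where
$c=M(R)-\kappa\tau>0$. Therefore $|t_0-s_0|\le C\sqrt\eps$ and, for small $\eps$,
$W(t_0,s_0,x_0,y_0)\le-c/2$. Since $W$ is continuous and
$W(0,0,\cdot,\cdot)\ge0$, both $t_0$ and $s_0$ are positive for small $\eps$.

The identities \eqref{square}, written for $U(t_0,\cdot)$ and $V(s_0,\cdot)$,
provide the strict minima in space. By minimality in $t$ and in $s$, the functions
\[
\phi(t)=-\kappa t-\eps^{-1}(t-s_0)^2-(t-t_0)^2,\qquad
\psi(s)=-\eps^{-1}(t_0-s)^2-(s-s_0)^2
\]
are, up to additive constants, admissible in Definition \ref{deft} for $U$ and
for $V$. As $\phi'(t_0)+\psi'(s_0)=-\kappa$, adding the two inequalities as in
\eqref{sum} yields
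\[
-\kappa+\lambda W(t_0,s_0,x_0,y_0)-\lambda W(t_0,s_0,Tx_0,Ty_0)\ge-C\eps .
\]
The second term is nonpositive. Since $t_0-s_0\to0$, the third one is at most
$\lambda M(\theta R)+o(1)$ as $\eps\to0$. Thus $\kappa\le\lambda M(\theta R)$, a
contradiction.
\end{proof}

\section{The master equation with optimal stopping or impulse control}
In these two games the value is constrained to a convex set, and so are the
vectors $p$ allowed in the tests. We treat both at once.

\begin{Def}
Let $K\subset\R^d$ be convex. A continuous map $U:\Od\to K$ is a monotone
solution of \eqref{sme} constrained to $K$ if it satisfies the condition of
Definition \ref{defs} for the vectors $p\in K$.
\end{Def}

Optimal stopping \cite[Definition 3.1]{B1} corresponds to $K=(-\infty,0]^d$.
Impulse control with jump costs $k_{ij}\in[0,\infty]$ \cite[Definition 4.1]{B1}
corresponds to
\[
K=\{p\in\R^d : p^i\le k_{ij}+p^j\text{ for all }i\ne j\}.
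\]
The vector $V(y_0)+a$ used above may leave $K$. We therefore modify the
perturbation so that the test vector is a convex combination of points of $K$.

\begin{Theorem}\label{constr}
Assume Hypotheses \ref{stab}--\ref{mon}, and let $K$ be convex with nonempty
interior. Any two monotone solutions constrained to $K$ coincide, and they are
monotone maps.
\end{Theorem}

\begin{proof}
Let $U,V,R,W,m$ be as in the proof of Theorem \ref{main}. Choose $q\in K$ and
$\delta>0$ such that $q+2\delta B_R\subset K$, and set
$h_U(x)=\langle U(x)-q,x\rangle-\delta|x|^2$. Let $(x_0,y_0)$ minimize
\[
Z(x,y)=W(x,y)+\eps h_U(x)+\eps h_V(y)
\]
on $B_R\times B_R$, and put
\[
q_0=q+2\delta x_0\in K,\qquad
(y_\eps,p_\eps)=\frac{(y_0,V(y_0))+\eps\,(0,q_0)}{1+\eps}\in\Od\times K .
\]
Up to terms which do not depend on $x$,
\begin{align*}
(1+\eps)\langle U(x)-p_\eps,x-y_\eps\rangle
&=W(x,y_0)+\eps\langle U(x)-q_0,x\rangle\\
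&=Z(x,y_0)+\eps\delta|x-x_0|^2,
\end{align*}
so $x_0$ is a strict minimum of this function on $B_R$. Let $E(y,p)$ be the left
side of \eqref{test} minus its right side. Since $E$ is affine,
\[
0\le(1+\eps)E(y_\eps,p_\eps)=E(y_0,V(y_0))+\eps E(0,q_0),
\]
and $E(0,q_0)\le C$ by Lemma \ref{bound}. Thus $U$ satisfies \eqref{test} at
$x_0$ with $(y,p)=(y_0,V(y_0))$, up to an error $C\eps$. By symmetry, so does
$V$ at $y_0$ with $(y,p)=(x_0,U(x_0))$. Adding and using Hypothesis \ref{mon},
\[
(r+\lambda)W(x_0,y_0)-\lambda W(Tx_0,Ty_0)\ge-C\eps .
\]
Since $|W-Z|\le C\eps$, we conclude as in Theorem \ref{main}.
\end{proof}

\begin{Cor}
Under Hypotheses \ref{stab}--\ref{mon}, the stationary master equation of optimal
stopping has at most one monotone solution. The same holds for impulse control
if $k_{ij}>0$ for all $i\ne j$.
\end{Cor}

\begin{proof}
The point $(-1,\dots,-1)$ is interior to $K$ in the first case, and $0$ is
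interior to $K$ in the second.
\end{proof}

\begin{Rem}
Theorem 4.1 of \cite{B1} assumes in addition that the jumps of finite cost form
no cycle. Its author expected this restriction to be unnecessary
\cite[Remark 4.2]{B1}, and the corollary confirms it.
\end{Rem}

\begin{Rem}
The assumption on the interior of $K$ cannot be dropped. Take $d=2$,
$k_{12}=k_{21}=0$, $F=G=0$ and $T=\mathrm{Id}$, so that $K=\{p^1=p^2\}$. For
$U\equiv(c,c)$, the test functions depend only on $x_1+x_2$. A strict minimum can
then occur only at $0$, where \eqref{test} reads $-rc(y_1+y_2)\ge0$. Every
$c\le0$ thus gives a solution.
\end{Rem}

\section{Conclusion and future perspectives}
In finite state space, the strict minima required by the definition of monotone
solutions can be produced by an explicit concave perturbation, and no variational
principle is needed for the results above. The argument uses compactness to find
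a point of minimum. It therefore does not replace Stegall's principle in the
Hilbert space settings of \cite{CS,Me}, where the existence of such a point is
itself at stake. Spaces of measures on a compact set, as in \cite{B2}, are the
natural next case.

\end{document}
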